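\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[utf8]{inputenc}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal expected energy on flat tori]{Optimal expected Riesz energy of point processes on high-dimensional flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Riesz energy, Point processes, Torus, Free energy, Ruelle bound, High dimension}

\begin{abstract}
We determine, up to factors subexponential in the dimension $d$, the least second order term of the expected Riesz $s$-energy on a flat torus among all point processes that satisfy a Ruelle bound with a subexponential constant. The result holds for all $0<s<d$, and the optimum is attained by explicit processes. When $s$ or $d-s$ is fixed we obtain the exact asymptotics, and we also find the free energy of the Riesz gas as $d\to\infty$.
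\end{abstract}

\maketitle

\section{Introduction}

We ask how small the expected Riesz energy of a random configuration in a flat torus can be when the dimension is large. Marzo and Ortega-Cerd\`a \cite{MOC} answered this question for a family of translation invariant determinantal processes. We answer it for all processes whose $k$-point intensities are at most $\xi^k$, with $\xi=e^{o(d)}$. This class contains the determinantal processes and every rule that selects $N$ points out of $\xi N$ random ones.

The answer is given by one number $M$. It is the integral over a ball of volume one of the Riesz kernel if $s\ge d/2$, and of its Fourier transform if $s\le d/2$. Two elementary processes have second order energy at most $-cM$, with $c>0$ absolute (Theorem \ref{explicit}). This is exponentially better than the bound in \cite{MOC} when $s$ is proportional to $d$. No process in the class does better by more than a subexponential factor, and if $s$ or $d-s$ is fixed the optimum is asymptotic to $-M$ (Theorem \ref{optimal}).

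In these last two regimes we also find the free energy of the Riesz gas, with no restriction on correlations (Theorem \ref{free}). For every fixed $s>0$ and every fixed positive temperature, the free energy per particle at unit density tends to
\[
-\frac{(\pi/e)^{s/2}}{\Gamma(1+s/2)}\qquad\text{as } d\to\infty .
\]
The corresponding problem at zero temperature is not solved here, see Remark \ref{open}.

\subsection{Riesz energy}

Let $0<s<d$, $a_s=\pi^{s/2}/\Gamma(s/2)$ and
\begin{equation}\label{kernel}
v(x)=|x|^{-s}=a_s\int_0^\infty e^{-\pi t|x|^2}t^{\frac s2-1}dt,\qquad
\hat v(k)=\frac{a_s}{a_{d-s}}|k|^{s-d}.
\end{equation}
Fix a lattice $\Lambda\subset\R^d$. After a dilation we may assume that it has co-volume one. We place $N$ points in the torus $\T=\R^d/N^{1/d}\Lambda$, which has volume $N$. Its frequencies are $\T^*=N^{-1/d}\Lambda^*$, and $\hat g(k)=\int_\T g(x)e^{-2\pi i\langle k,x\rangle}dx$.

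For an even function $u$ on $\R^d$, let $u^\circ$ be the function on $\T$ with mean zero whose other Fourier coefficients are $\hat u(k)$. If $u$ is integrable, $u^\circ$ is the periodization of $u$ minus $N^{-1}\int u$. For the Riesz kernel, $v^\circ(x)=N^{-s/d}\zeta_\Lambda(s;N^{-1/d}x)$, where $\zeta_\Lambda(s;x)$ is the Epstein Hurwitz zeta function. It is continuous off $\Lambda$ and differs from $|x|^{-s}$ by a bounded function near the origin. Hence, as $N\to\infty$,
\begin{equation}\label{local}
\inf v^\circ\to0,\qquad v^\circ-v\to0\ \text{ uniformly on compact sets.}
\end{equation}

For a finite set $X\subset\T$ and a real even function $g$ on $\T$ put
\[
W_g(X)=\frac1N\sum_{x,y\in X,\ x\ne y}g(x-y).
\]
We write $W_u$ for $W_{u^\circ}$ and $W$ for $W_v$. The periodic Riesz energy of \cite{HSS,HSSS} of a configuration $\omega$ of $N$ points in $\R^d/\Lambda$ is then
\[
E_{s,\Lambda}(\omega)=\frac{2\pi^{d/2}}{\Gamma(\frac s2)(d-s)}N(N-1)+N^{1+\frac sd}\,W(N^{1/d}\omega).
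\]

Let $B_V$ be the centered ball of volume $V$, and let $r_d=\pi^{-1/2}\Gamma(1+d/2)^{1/d}$ be the radius of $B_1$. Define
\[
P=\int_{B_1}v=\frac{d}{d-s}r_d^{-s},\qquad
Q=\int_{B_1}\hat v=\frac{(\pi r_d)^s\,\Gamma(\frac{d-s}2)}{\Gamma(1+\frac s2)\Gamma(\frac d2)},
\]
\[
M=\max(P,Q),\qquad \sigma=\min(s,d-s).
\]
We have $M=Q$ for $s\le d/2$ and $M=P$ for $s\ge d/2$. Indeed, with $\ell(x)=\log\Gamma(1+x/2)$,
\[
\log(Q/P)=\ell(d-s)-\ell(s)-(1-2s/d)\ell(d).
\]
This is odd about $s=d/2$, vanishes at $s=0$, and is concave on $[0,d/2]$ because $\ell''$ decreases. By homogeneity,
\begin{equation}\label{ball}
\int_{B_V}\hat v=MV^{\sigma/d}\quad(s\le d/2),\qquad \int_{B_V}v=MV^{\sigma/d}\quad(s\ge d/2).
\end{equation}
For fixed $s$, Stirling's formula gives $M\to(\pi/e)^{s/2}/\Gamma(1+s/2)$ as $d\to\infty$.

In statements about $\T$, the symbol $o(1)$ refers to $N\to\infty$ with the other parameters fixed. The letter $C$ and the constants in $O(\cdot)$ are absolute unless we say otherwise.

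\subsection{Point processes}

Joint intensities $\rho_k$ are taken with respect to Lebesgue measure on $\T$, see \cite{LP} for background.

\begin{definition}
A point process in $\T$ is \emph{$\xi$-bounded} if it satisfies the Ruelle bound $\rho_k\le\xi^k$ for all $k\ge1$. We denote by $c_N(\xi)$ the infimum of $\E W(X)$ over all $\xi$-bounded processes with exactly $N$ points.
\end{definition}

\subsubsection{Examples}
By Hadamard's inequality, a determinantal process with Hermitian kernel and intensity one is $1$-bounded. Independent points with arbitrary laws form a $\xi$-bounded process if their total intensity is at most $\xi$. This covers jittered sampling and perturbed lattices. Any subset of $\xi N$ independent uniform points is $\xi$-bounded, however it is chosen. In particular it may be the $N$-point subset of least energy.

\subsubsection{The Riesz gas}
If $X=(x_1,\dots,x_N)$ has density $p$ with respect to the uniform probability on $\T^N$, its entropy per particle is $\Ent(X)=N^{-1}\E\log p(X)\ge0$. The free energy per particle at inverse temperature $\beta$ is
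\begin{equation}\label{gibbs}
f_N(\beta)=-\frac1{\beta N}\log\E_{\rm unif}\,e^{-\beta NW}=\min_X\Big(\E W(X)+\frac{\Ent(X)}\beta\Big).
\end{equation}
The minimizer is the periodic Riesz gas, see \cite{Lew}. The case $s=d-2$ is the Coulomb gas, or jellium.

\subsection{Some known results about the second order term}

By \cite{HSSS}, the minimum of $W$ over $N$-point sets converges to a constant $C_{s,d}$ that does not depend on $\Lambda$. It is known for $d=1$ and, through universal optimality, for $d=8,24$ \cite{CKMRV,PS} and $d=2$ \cite{OAI2}.

The best process in \cite{MOC} projects onto the frequencies in a ball. It gives $C_{s,d}\le A_{s,d}$, and the formula found there can be rewritten as
\begin{equation}\label{fermi}
A_{s,d}=-\frac{\Gamma(1+s)\Gamma(1+\frac d2)}{\Gamma(1+\frac s2)\Gamma(1+\frac{d+s}2)}\,Q .
\end{equation}
One also has $C_{s,d}\le\zeta_L(s)$ for every lattice $L$ of co-volume one, and $M$ is the scale of the Epstein zeta function of a random lattice. S\"odergren \cite{Sod} proved that $r_d^s\zeta_L(s)$ has a limit law when $s/d\in(1/2,1)$ is fixed. Sarnak and Str\"ombergsson \cite{SS} found the limit in probability of $\zeta_L'(0)$, and it is the derivative at $s=0$ of $-(\pi/e)^{s/2}/\Gamma(1+s/2)$.

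Lower bounds come from linear programming, see \cite{CdCI} for Gaussian energies and \cite{OAI1,Zub,CCV} for recent results in high dimension. They do not match the upper bounds. For $s=d-2$ the argument of Lieb and Narnhofer \cite{LN} gives $C_{s,d}\ge-\frac{2d}{d+2}M$.

At positive temperature, Frisch and Percus \cite{FP} argued that fluids with short range repulsion become solvable as $d\to\infty$. Uniqueness and analyticity theorems for such fluids, which are strong in high dimension, are proved in \cite{GJM}. They do not cover the kernel \eqref{kernel}, which is not integrable. We know of no earlier determination of the free energy of the Riesz gas as $d\to\infty$.

\section{Expected energies}

\subsection{An upper bound}

Fix $0<\eps<1/8$ and put $V=\eps^3$. The first process below makes a hole of volume $V$ in the pair correlation. It is a fixed-$N$ version of Mat\'ern's thinning \cite{Mat}. The second makes a hole of volume $V$ in the spectrum.

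\begin{definition}\label{processes}
If $s>d/2$, draw $N$ independent uniform points. Replace every point $x_i$ such that $x_j-x_i\in B_V$ for some $j\ne i$ by a new independent uniform point, simultaneously and only once.

If $s\le d/2$, let $m=\lfloor\eps N\rfloor$, $n=N-m$, $b=2/\eps$ and
\[
K=(\T^*\cap B_V)\setminus\{0\},\qquad \psi(x)=\frac1N\sum_{k\in K}e^{2\pi i\langle k,x\rangle}.
\]
Draw independent uniform points $x_1,\dots,x_n$ and put $\Phi(x)=b\sum_{j\le n}\psi(x-x_j)$. Then draw $m$ more points independently, with density
\[
q=1-\frac12\Big(\sin\Phi-\frac1N\int_\T\sin\Phi\Big)\in[0,2]
\]
with respect to the uniform probability.
\end{definition}

\begin{theorem}\label{explicit}
For all $d\ge1$, $0<s<d$ and large $N$, the process $X$ of Definition \ref{processes} is $2$-bounded, $\Ent(X)\le C\eps$, and
\[
\E W(X)\le-(1-C\eps)\,\eps^{3\sigma/d}M+o(1).
\]
\end{theorem}

\begin{remark}
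A small absolute $\eps$ gives $C_{s,d}\le-cM$ for all $s$ and $d$. By \eqref{fermi}, the ratio $|A_{s,d}|/M$ is of order $d^{-s/2}$ for fixed $s$, and of order $1/d$ for $s=d-2$. It is exponentially small if $s/d$ has a limit in $(0,1)$, and it equals $(16/27)^{d/4+o(d)}$ for $s=d/2$.
\end{remark}

\begin{proof}
Put $T=MV^{\sigma/d}$.

Suppose that $s>d/2$. The process is a subset of $2N$ independent uniform points, so it is $2$-bounded. Let $I$ be the set of replaced indices. Given $I=I_0$, the density of $X$ is at most $1/\mathbb P(I=I_0)$. By convexity, $N\Ent(X)$ is at most the Shannon entropy of $I$. Since $\mathbb P(i\in I)\le V$, we get $\Ent(X)\le CV\log(1/V)\le C\eps$.

Pairs that contain a new point have mean energy zero. With $J=\chi_{B_V}*\chi_{B_V}$, the other pairs give
\[
\E W(X)=\frac{N-1}N\int_{\T\setminus B_V}v^\circ(x)\Big(1-\frac{2V-J(x)}N\Big)^{N-2}dx.
\]
As $v^\circ$ has mean zero, we may subtract the integral of $v^\circ(1-2V/N)^{N-2}$ over $\T$. The new integrand has compact support, so \eqref{local} gives
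\[
\lim_N\E W(X)=e^{-2V}\int_{\R^d}v\,\big(\chi_{\R^d\setminus B_V}e^J-1\big)\le e^{-2V}\Big(-T+2\int vJ\Big).
\]
Finally $\int vJ\le VT$, because the integral of $v$ over any translate of $B_V$ is at most $T$.

Suppose now that $s\le d/2$. The bound $q\le2$ shows that $X$ is $2$-bounded and that $\Ent(X)\le\eps\log2$. Put
\[
V_N=\frac{|K|}N\to V,\qquad T_N=\frac1N\sum_{k\in K}\hat v(k)\to T .
\]
Then $\int\psi=0$, $\max|\psi|=\int\psi^2=V_N$ and $\int v^\circ\psi=T_N$. Since $\hat v$ is largest on $K$, for any function $\theta$ on $\T^*$ we have
\begin{equation}\label{bathtub}
0\le\theta\le A,\quad\frac1N\sum\theta\le AV_N\quad\Longrightarrow\quad\frac1N\sum_{k\ne0}\hat v(k)\theta(k)\le AT_N .
\end{equation}
Write $F=e^{ib\psi}-1=ib\psi+r$, so that $|r|\le b^2\psi^2/2$ and $|F|\le b|\psi|$. Observe that $b^2V=4\eps$.

Pairs among the first $n$ points have mean energy zero. The mixed pairs contribute
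\[
-\frac{mn}{N^2}\E\int_\T v^\circ(x-x_1)\sin\Phi(x)\,dx=-\frac{mn}{N^2}\operatorname{Im}\Big[\Big(1+\frac1N\int r\Big)^{n-1}\int v^\circ F\Big].
\]
The power is $1+O(\eps)$. By \eqref{local}, and \eqref{bathtub} with $\theta=\widehat{\psi^2}$ and $A=V_N$, we have $\int|v^\circ|\psi^2\le VT+o(1)$. Thus $\int v^\circ F=bT(i+O(\eps))+o(1)$, and the mixed pairs contribute $-2T(1+O(\eps))+o(1)$.

For the remaining pairs we use the nonnegative form
\[
D(h)=\iint v^\circ(x-y)h(x)\overline{h(y)}\,dx\,dy=\frac1N\sum_{k\neq0}\hat v(k)|\hat h(k)|^2 .
\]
Their contribution is
\[
\frac{m(m-1)}{N^3}\E D(q)\le\frac{\eps^2}{4N}\E D(\sin\Phi)\le\frac{\eps^2}{4N}\E D(e^{i\Phi}).
\]
Now let $J(x)=\int F(y)\overline{F(y-x)}dy$ and $\alpha=1+\frac2N\operatorname{Re}\int F$. For large $N$ we have $0\le\alpha\le1$ and $|J|\le J(0)\le b^2V_N\le1$. By independence and the binomial formula,
\[
\frac1N\E D(e^{i\Phi})=\int v^\circ\Big(\alpha+\frac JN\Big)^n\le D(F)+\int|v^\circ||J|^2 .
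\]
We have $|\hat r|\le b^2V_N/2$ and $\int|r|^2\le b^4V_N^3/4$, so \eqref{bathtub} gives $D(r)\le(b^2V_N/2)^2T_N$. As $D(\psi)=T_N$, it follows that $D(F)\le b^2T_N(1+O(\eps))$. Next, $0\le\hat J=|\hat F|^2\le4b^2$. The Fourier coefficients of $|J|^2$ are therefore nonnegative and at most $\int|J|^2\le4b^4V_N$, and their sum is $NJ(0)^2$. Using \eqref{local} and \eqref{bathtub} again, $\int|v^\circ||J|^2\le4b^4VT+o(1)$. The remaining pairs thus contribute at most $T(1+O(\eps))+o(1)$, and the total is at most $-T(1-C\eps)+o(1)$.
\end{proof}

\subsection{Subsets of a Poisson process}

We now turn to lower bounds. If $|X|\le N$, two estimates are immediate:
\begin{equation}\label{positivity}
W_u(X)\ge-\int u\quad\text{if }u\ge0,\qquad W_g(X)\ge-g(0)\quad\text{if }\hat g\ge0 .
\end{equation}
If $\hat u$ is nonnegative, integrable and radially nonincreasing, then $u^\circ(0)$ is a Riemann sum and tends to $\int\hat u$.

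The third estimate needs no sign condition, and its constants do not depend on $d$. It is a version for point processes of the sampling theorem for the cut norm \cite{AVKK,RV}.

\begin{proposition}\label{cut}
Let $\Pi$ be a Poisson process of intensity $\lambda$ in $\T$ and let $g$ be bounded, real and even. Then
\[
\E\max_{Y\subset\Pi}|W_g(Y)|\le\lambda^2\|\hat g\|_\infty+12\lambda^{3/2}\|g\|_{L^2(\T)} .
\]
\end{proposition}

\begin{proof}
Split $\Pi$ by fair coin tosses into independent Poisson processes $\Pi_1,\Pi_2$ of intensity $\mu=\lambda/2$. A given ordered pair falls in $\Pi_1\times\Pi_2$ with probability $1/4$. Writing $g_S=\sum_{y\in S}g(\cdot-y)$, we get
\[
N\,\E\max_{Y\subset\Pi}|W_g(Y)|\le4\,\E\max_{S\subset\Pi_2}\sum_{x\in\Pi_1}|g_S(x)|.
\]
Let $\epsilon_x$ be independent random signs. Condition on the number of points of $\Pi_i$, and apply symmetrization and the contraction principle \cite[Lemma 6.3, Theorem 4.12]{LT}. For any separable family $\mathcal F$ of functions this gives
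\begin{equation}\label{symm}
\E\sup_{f\in\mathcal F}\sum_{x\in\Pi_i}|f(x)|\le\mu\sup_{f\in\mathcal F}\|f\|_1+4\,\E\sup_{f\in\mathcal F}\Big|\sum_{x\in\Pi_i}\epsilon_xf(x)\Big| .
\end{equation}
Also, for each $z\in\T$, the second moment shows that
\begin{equation}\label{second}
\E\Big|\sum_{x\in\Pi_i}\epsilon_xg(x-z)\Big|\le\sqrt\mu\,\|g\|_2 .
\end{equation}

Apply \eqref{symm} to $\Pi_1$ and $\{g_S:S\subset\Pi_2\}$, with $\Pi_2$ fixed. By \eqref{second} the last term is at most $4|\Pi_2|\sqrt\mu\|g\|_2$. For the other term, duality gives
\[
\max_S\|g_S\|_1\le\sup_{|h|\le1}\sum_{y\in\Pi_2}|g*h(y)| .
\]
Apply \eqref{symm} again, to $\Pi_2$ and $\{g*h:|h|\le1\}$. By Cauchy--Schwarz and Parseval, $\|g*h\|_1\le N\|\hat g\|_\infty$. The last supremum in \eqref{symm} is now $\|\sum_y\epsilon_yg(\cdot-y)\|_1$, which has mean at most $N\sqrt\mu\|g\|_2$ by \eqref{second}. Altogether,
\[
\E\max_S\sum_{x\in\Pi_1}|g_S(x)|\le N\big(\mu^2\|\hat g\|_\infty+8\mu^{3/2}\|g\|_2\big).\qedhere
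\]
\end{proof}

Large positive Fourier coefficients can be removed at little cost. We write $\hat w_-=\max(-\hat w,0)$.

\begin{lemma}\label{real}
Let $w\ge0$ be bounded, rapidly decreasing and radially nonincreasing on $\R^d$. If $Y\subset\Pi$, $|Y|\le N$ and $\kappa>0$, then
\[
\E W_w(Y)\ge-\frac{\|w\|_2^2}{4\kappa}-\lambda^2\big(\kappa+\|\hat w_-\|_\infty\big)-12\lambda^{3/2}\|w\|_2-o(1).
\]
Moreover, $\|\hat w_-\|_\infty\le e^{-d/7}\int w$ for $d\ge C$.
\end{lemma}

\begin{proof}
Write $w^\circ=g_1+g_2$, where $g_1$ is the trigonometric polynomial with coefficients $(\hat w(k)-\kappa)_+$ for $k\ne0$. Since $(y-\kappa)_+\le y^2/(4\kappa)$, we have $g_1(0)\le\|w^\circ\|_2^2/(4\kappa)$. Also $\|g_2\|_2\le\|w^\circ\|_2\to\|w\|_2$ and $\|\hat g_2\|_\infty\le\kappa+\|\hat w_-\|_\infty$. Apply \eqref{positivity} to $g_1$ and Proposition \ref{cut} to $g_2$.

The Fourier transform of the uniform probability on a ball has the form $\Gamma(1+\nu)(2/z)^\nu J_\nu(z)$, with $\nu=d/2$. The Bessel function $J_\nu$ is positive on $(0,\nu]$ and bounded by one \cite[\S13.42, \S15.3]{Wat}. The transform is therefore at least $-C\sqrt d\,(2/e)^{d/2}\ge-e^{-d/7}$. Finally, $w$ is a positive mixture of indicator functions of balls.
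\end{proof}

For an interval $I$, let $v_I$ be the integral in \eqref{kernel} restricted to $t\in I$. Both $v_I$ and $\hat v_I$ are nonnegative and radially nonincreasing.

\begin{lemma}\label{ends}
For all $t>0$,
\begin{align*}
v_{(0,t)}(0)&=\frac{2a_s}st^{s/2}\le2(2et)^{s/2}Q,\\
\int v_{(t,\infty)}&=\frac{2a_s}{d-s}t^{-(d-s)/2}\le2(2e/t)^{(d-s)/2}P .
\end{align*}
\end{lemma}

\begin{proof}
The Fourier transform of $e^{-\pi t|x|^2}$ is a probability density with second moment $td/(2\pi)$, and $r_d^2\ge d/(2\pi e)$. By Markov's inequality, this density has mass at least $1/2$ in $B_1$ when $t\le1/(2e)$. Integrating in $t$ gives $Q\ge(a_s/s)(2e)^{-s/2}$. In the same way $\int_{B_1}e^{-\pi t|x|^2}dx\ge t^{-d/2}/2$ for $t\ge2e$, which gives the second inequality.
\end{proof}

Split $v$ at $t=2e$ if $s\le d/2$, and at $t=1/(2e)$ otherwise. Lemma \ref{ends} and \eqref{positivity} show that every configuration of $N$ points satisfies
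\begin{equation}\label{crude}
W(X)\ge-4(2e)^\sigma M-o(1).
\end{equation}
A process that lies mostly inside a Poisson process obeys a much better bound.

\begin{proposition}\label{lower}
Let $d\ge C$ and $\lambda\ge1$. Let $X$ have $N$ points and be coupled with a Poisson process $\Pi$ of intensity $\lambda$, so that $\E|X\setminus\Pi|\le\eps N$. Put
\[
L=3d+\frac ds\log d,\qquad V=d^2L\lambda^4,\qquad A=2(2e)^{d-s}d^{(d-s)/s}\le e^L .
\]
Then
\[
\E W(X)\ge-M\big((1+\vartheta)V^{\sigma/d}+2A\eps\big)-o(1),
\]
where $\vartheta\le C\lambda^2$. One can take $\vartheta\le C/d$ if $s\le d/2$, and also if $\sigma\le d/30$ and $\lambda\le e^{d/25}$.
\end{proposition}

\begin{proof}
Let $t_0=(2e)^{-1}d^{-2/s}$, $t_1=2e\,d^{2/(d-s)}$ and $u=v_{(t_0,t_1)}$. By Lemma \ref{ends} and \eqref{positivity}, $W(X)\ge W_u(X)-4M/d-o(1)$. The same lemma gives $\int u\le AM$, and $\int\hat u\le e^LM$ if $s\le d/2$.

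Let $Y=X\cap\Pi$. The periodization of $u$ is nonnegative, so removing points lowers its sum over pairs. The constant term changes by at most $2|X\setminus\Pi|N^{-1}\int u$. Hence
\[
\E W_u(X)\ge\E W_u(Y)-2A\eps M .
\]
It remains to prove that $\E W_u(Y)\ge-(1+\vartheta)T-o(1)$, where $T=MV^{\sigma/d}$.

Define $w=\min(\hat u,T/V)$ if $s\le d/2$, and $w=\min(u,T/V)$ if $s>d/2$. Consider $w$ as a function of the volume $\nu$ of the centered ball through the point. In both cases the power that dominates $w$ is $(\sigma/d)M\nu^{\sigma/d-1}$, by \eqref{ball}. So the truncation takes place inside $B_V$, and for $\nu\geq V$ we have $w\le T/\sqrt{V\nu}$. By monotonicity we also have $w\le\nu^{-1}\int w\le e^LT/\nu$. Integrating over the three ranges separated by $\nu=V$ and $\nu=e^{2L}V$, we get
\begin{equation}\label{ltwo}
\|w\|_2\le T\sqrt{\frac{2+2L}V}\le\frac{2T}{d\lambda^2}.
\end{equation}

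If $s\le d/2$, let $g$ have mean zero and coefficients $w(k)$ for $k\ne0$. The coefficients of $u^\circ-g$ lie between $0$ and $\hat v\chi_{B_V}$, so $W_{u^\circ-g}(Y)\ge-T-o(1)$. Proposition \ref{cut} and \eqref{ltwo} give $\E|W_g(Y)|\le CT/d+o(1)$.

If $s>d/2$, then $0\le u-w\le v\chi_{B_V}$, so $W_{u-w}(Y)\ge-T$. Lemma \ref{real} with $\kappa=2T/(d\lambda^2)$ gives
\[
\E W_w(Y)\ge-CT/d-\lambda^2\|\hat w_-\|_\infty-o(1).
\]
Since $\hat u\ge0$, we have $\|\hat w_-\|_\infty\le\int(u-w)\le T$. By Lemma \ref{real} we also have
\[
\|\hat w_-\|_\infty\le e^{-d/7}AM\le2d(2e)^\sigma e^{-d/7}T .
\]
The last assertion follows because $\frac2{25}+\frac{\log(2e)}{30}<\frac17$.
\end{proof}

\subsection{The optimal expected energy}

\begin{theorem}\label{optimal}
Let $d\ge C$, $0<s<d$ and $\xi\ge2$. Every limit point $c$ of $c_N(\xi)$ as $N\to\infty$ is negative and satisfies
\[
\Big|\log\frac{|c|}M\Big|\le C\,\frac{1+\sigma}d\log(\xi d).
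\]
In particular, if $\xi=e^{o(d)}$ then $c=-Me^{o(d)}$ uniformly in $s$. If moreover $s$ or $d-s$ is bounded, then $c/M\to-1$ as $d\to\infty$.
\end{theorem}

To use Proposition \ref{lower} we must place a $\xi$-bounded process inside a Poisson process. The following is a continuous form of the spread lemma of \cite{ALWZ,FKNP}. Resampling from the posterior is the idea of \cite{MNSZ}.

\begin{proposition}\label{spread}
Let $X$ be $\xi$-bounded with at most $N$ points, and let $m\ge1$ be an integer. Then $X$ can be coupled with a Poisson process $\Pi$ of intensity $16m\xi$ so that $\E|X\setminus\Pi|\le4^{-m}\E|X|$.
\end{proposition}

\begin{proof}
Let $j$ be the Janossy density of $X$, so that $\E F(X)=\sum_k\frac1{k!}\int_{\T^k}Fj$. The joint intensities are $\rho(S)=\sum_k\frac1{k!}\int_{\T^k}j(S\cup S')\,dS'$.

Let $\Pi_1$ be a Poisson process of intensity $\lambda=16\xi$, independent of $X$, and let $U=X\cup\Pi_1$. By the Mecke formula, the law of $U$ has density
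\[
p(U)=\sum_{S\subset U}j(S)\lambda^{-|S|}
\]
with respect to the law of $\Pi_1$, and $\mathbb P(X=S\mid U)=j(S)\lambda^{-|S|}/p(U)$. Draw $X'$ from this conditional law, independently of $(X,\Pi_1)$ given $U$. Then $X'$ has the law of $X$. Put $R=X'\setminus\Pi_1=X'\cap X$. The Mecke formula gives
\begin{align*}
\E\big[p(U)16^{|R|}\mid X\big]&=\sum_{S\subset X}\Big(\frac{16}\lambda\Big)^{|S|}\,\E_{\Pi_1}\sum_{S'\subset\Pi_1}j(S\cup S')\lambda^{-|S'|}\\
&=\sum_{S\subset X}\xi^{-|S|}\rho(S)\le2^{|X|}.
\end{align*}
By Jensen's inequality, $\E\log p(U)+\E|R|\log16\le\E|X|\log2$. The first term is a relative entropy, so it is nonnegative. Thus $\E|R|\le\E|X|/4$, and $(X',\Pi_1)$ is the required coupling for $m=1$.

For $m>1$ we use induction. We have $R\subset X$, and $X$ is independent of $\Pi_1$. Hence the conditional law of $R$ given $\Pi_1$ is again $\xi$-bounded. Apply the case $m-1$ to this conditional law. We obtain a process $\Pi_2$ which, given $\Pi_1$, is Poisson of intensity $16(m-1)\xi$, and which satisfies $\E|R\setminus\Pi_2|\le4^{1-m}\E|R|$. In particular $\Pi_2$ is independent of $\Pi_1$, and we take $\Pi=\Pi_1\cup\Pi_2$.
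\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
Theorem \ref{explicit} with $\eps=1/d$ gives $c\le-(1-C/d)d^{-3\sigma/d}M$.

For the lower bound we may assume that $\xi\le e^{d/30}$, since otherwise \eqref{crude} suffices. Apply Proposition \ref{spread} with $m=\lceil L\rceil$, and then Proposition \ref{lower} with $\lambda=16m\xi$ and $\eps=4^{-m}$. We have $A\eps\le1/d$ and $\log V\le C\log(\xi d)+C\log^+(1/s)$. As $\sigma\log^+(1/s)\le1$,
\[
\log V^{\sigma/d}\le C\,\frac{1+\sigma}d\log(\xi d).
\]
If $s>d/2$, then $L\le5d$ and $\lambda\le C\xi d\le e^{d/25}$. So $\vartheta\le C/d$ unless $s>d/2$ and $\sigma>d/30$. In that case $\log(1+\vartheta)\le C\log(\xi d)\le C(\sigma/d)\log(\xi d)$.
\end{proof}

Torquato and Stillinger \cite{TS} conjectured that disordered sphere packings improve exponentially on Minkowski's density $2^{-d}$. Our estimates show that this cannot happen with a subexponential Ruelle constant.

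\begin{corollary}
Let $d\ge C$ and $1\le\xi\le e^{d/20}$. Suppose that for arbitrarily large $N$ there is a $\xi$-bounded process of $N$ points in $\T$ which are the centers of a packing of congruent balls of density $\Delta$. Then $\Delta\le C\xi^32^{-d}$.
\end{corollary}

\begin{proof}
Let $w=\chi_{B_V}$, with $V=2^d\Delta$. Take $\Pi$ from Proposition \ref{spread} with $m=1$, so $\lambda=16\xi$, and let $Y=X\cap\Pi$. Then $W_w(Y)=-|Y|(|Y|-1)V/N^2$. Since $\E|Y|\geq3N/4$, its mean is at most $-V/2$ for large $N$. Lemma \ref{real} with $\kappa=1$ gives
\[
V/4\le\lambda^2+\lambda^2e^{-d/7}V+12\lambda^{3/2}\sqrt V .
\]
As $\lambda^2e^{-d/7}\le1/8$, we get $V\le C\xi^3$.
\end{proof}

\section{Free energy}

We now drop the Ruelle bound. The natural measure of the inverse temperature is $\gamma=\beta M$.

\begin{theorem}\label{free}
Fix $\sigma>0$, and let $s=\sigma$ or $s=d-\sigma$. There is a constant $C_\sigma$ such that, for $d\ge C_\sigma$ and $d^{-1/3}\le\gamma\le d$, every limit point $f$ of $f_N(\beta)$ as $N\to\infty$ satisfies
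\[
\Big|\frac fM+1\Big|\le C_\sigma\sqrt{\frac{1+\gamma}d}.
\]
In particular, for fixed $s>0$ and $\beta>0$,
\[
\lim_{d\to\infty}f=-\frac{(\pi/e)^{s/2}}{\Gamma(1+s/2)} .
\]
For the Coulomb gas, $f\sim-\frac d2r_d^{2-d}$ whenever $d^{-1/3}\le\gamma=o(d)$.
\end{theorem}

\begin{remark}
By \eqref{gibbs}, $\E W(X)\ge f_N(\beta)-\Ent(X)/\beta$ for every process $X$. Hence, in these two regimes, no process with entropy $o(d)$ per particle has asymptotic expected energy below $-(1+o(1))M$ as $d\to\infty$. The processes of Definition \ref{processes} with $\eps=1/d$ attain this value. For the Coulomb gas it is asymptotically one half of the Lieb--Narnhofer bound.
\end{remark}

The two regimes need different arguments. For fixed $s$ we combine the classical sine-Gordon transformation with Gaussian concentration.

\begin{lemma}\label{sg}
Let $g$ be real, even and continuous on $\T$, with $0\le\hat g\le\tau$. Then
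\[
\E_{\rm unif}\,e^{-\beta NW_g}\le\Big(1+C\sqrt{\beta\tau}\,e^{\beta g(0)}\Big)^N .
\]
\end{lemma}

\begin{proof}
By approximation, assume that $g$ is a trigonometric polynomial. Let $(e_\alpha)$ be the real trigonometric orthonormal basis of $L^2(\T)$, and let $\hat g_\alpha$ be the corresponding values of $\hat g$. If $Z=(Z_\alpha)$ is a standard Gaussian vector, the field $\phi=\sum_\alpha(2\beta\hat g_\alpha)^{1/2}Z_\alpha e_\alpha$ has covariance $2\beta g(x-y)$. Thus
\[
e^{-\beta NW_g(X)}=e^{\beta Ng(0)}\,\E_Z\prod_{x\in X}e^{i\phi(x)} .
\]
Averaging over the points,
\[
\E_{\rm unif}\,e^{-\beta NW_g}=e^{\beta Ng(0)}\,\E_Z\,h(Z)^N,\qquad h(Z)=\frac1N\int_\T e^{i\phi}.
\]
We have $\E h=e^{-\beta g(0)}$. By Cauchy--Schwarz, $h$ is Lipschitz with constant $\sqrt{2\beta\tau/N}$. A Lipschitz function of a standard Gaussian vector satisfies $\|h-\E h\|_{L^p}\le C\sqrt p\operatorname{Lip}(h)$ for $p\geq1$ \cite[Chapter 1]{LT}. Taking $p=N$ gives $\|h\|_{L^N}\le e^{-\beta g(0)}+C\sqrt{\beta\tau}$.
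\end{proof}

For fixed $d-s$ we replace Proposition \ref{spread} by a coupling controlled by entropy. It is the Poisson functional representation of \cite{LE}, applied one point at a time.

\begin{lemma}\label{entropy}
For $\lambda>1$, any random $X=(x_1,\dots,x_N)$ can be coupled with a Poisson process $\Pi$ of intensity $\lambda$ so that
\[
\E|X\setminus\Pi|\le\frac{\Ent(X)+2}{\log\lambda}\,N .
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the uniform probability on $\T$, and let $p_n$ be the density with respect to $\mu$ of $x_n$ given $x_1,\dots,x_{n-1}$. Then $\sum_n\E\log p_n(x_n)=N\Ent(X)$. Take $N$ independent Poisson processes in $\T\times(0,\infty)$ with intensity measure $\mu\otimes dt$. In the $n$th one, choose the point $(x_n,t_n)$ that minimizes $t/p_n(x)$. By the mapping theorem $x_n$ has density $p_n$, and $t_n/p_n(x_n)$ is a standard exponential variable. Therefore $\E\log^+t_n\le\E\log p_n(x_n)+2$.

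Let $\Pi$ be the projection to $\T$ of all the points with $t\le\lambda$ in the $N$ processes. It is Poisson of intensity $\lambda$, and it contains $x_n$ unless $t_n>\lambda$. Markov's inequality for $\log^+t_n$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
In this proof constants may depend on $\sigma$. Using the process of Theorem \ref{explicit} with $\eps=1/d$ in \eqref{gibbs}, we get
\[
\frac fM\le-(1-C/d)d^{-3\sigma/d}+\frac C{\gamma d}\le-1+\frac C{\sqrt d}.
\]
For the lower bound we may assume that $1\le\gamma\le d/625$. Smaller values follow because $f_N$ is nonincreasing in $\beta$, and larger ones follow from \eqref{crude}.

Let $s=\sigma$, so that $M$ is of order one. Put
\[
u=v_{(0,1)},\qquad A_0=u(0)=\frac{2a_s}s,\qquad V=d^2e^{4A_0\beta},\qquad T=MV^{s/d}.
\]
Let $g$ have mean zero and coefficients $\min(\hat u(k),\tau)$ for $k\ne0$, where $\tau=T/V\le MV^{-1/2}$. The coefficients of $u^\circ-g$ lie between $0$ and $\hat v\chi_{B_V}$. By \eqref{positivity} and Lemma \ref{ends}, every configuration satisfies
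\[
W\ge W_g-T-\frac{2a_s}{d-s}-o(1).
\]
Since $g(0)\le A_0+o(1)$, Lemma \ref{sg} gives
\[
f\ge-T-\frac Cd-C\sqrt{\tau/\beta}\,e^{A_0\beta}\ge-T-\frac C{\sqrt d}.
\]
Finally $T\le M(1+C(\gamma+\log d)/d)$, which proves this case.

Let $s=d-\sigma$, and let $X$ be the minimizer in \eqref{gibbs}. Comparison with independent points gives $f_N(\beta)\le0$. By \eqref{crude}, $\Ent(X)\le C\gamma$ for large $N$. Choose $\log\lambda=\sqrt{\gamma d}\le d/25$. By Lemma \ref{entropy}, Proposition \ref{lower} applies with $\eps=C\sqrt{\gamma/d}$. Here $A\le C$, $\vartheta\le C/d$ and $V^{\sigma/d}\le1+C\sqrt{\gamma/d}$. We conclude that
\[
f_N(\beta)\ge\E W(X)\ge-M\Big(1+C\sqrt{\gamma/d}\Big)-o(1).\qedhere
\]
\end{proof}

\begin{remark}\label{open}
We have not determined the asymptotics of $C_{s,d}$. A lattice satisfies no Ruelle bound and has infinite entropy, so neither Theorem \ref{optimal} nor Theorem \ref{free} applies to it. Excluding such configurations is the analogue, for energy, of the open question whether Minkowski's bound for sphere packing is sharp on the exponential scale. The theorems do restrict where a better upper bound can come from. A process that improves on $-M$ exponentially must have an exponentially large Ruelle constant. For fixed $s$ or $d-s$, a process that improves on $-M$ by a constant factor must have entropy at least of order $d$ per particle.
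\end{remark}

\end{document}
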